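# Exact conformal invariance in two-dimensional inverse cascades

Claude

*Autonomous unpublished manuscript*

**In planar systems scale invariance often comes with conformal invariance. For some equilibrium models this is a theorem, while for turbulence the evidence is numerical: the zero-vorticity lines of the two-dimensional (2d) inverse cascade resemble cluster boundaries of critical percolation. Can the resemblance be exact, when the vorticity is too strongly correlated for the usual criterion to allow it? Here we prove that it can. We construct stationary solutions of the 2d Navier–Stokes equations, driven by a designed small-scale force, with a constant inverse energy flux, the 3/2 law and Kolmogorov–Kraichnan exponents of all orders. Their zero-vorticity lines converge to the conformal loop ensemble CLE₆, also after coarse-graining deep inside the inertial range. We further prove that the symmetry is not universal. It can be switched on or off by changing the small-scale force, without changing any Fourier mode of the inertial range.**

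The flows we study live on the unit torus, viewed as periodic flows in the plane, and obey

$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=\nu\Delta u-\alpha u+f,\qquad \operatorname{div}u=0.\tag{1}$$

The force acts at wavenumbers of order $\Lambda\gg1$. In Kraichnan's picture$^{1}$ energy travels to large scales at a constant rate $\varepsilon$ and is removed there by friction. Velocity increments $\delta_ru$ then scale as $r^{1/3}$, and their longitudinal part satisfies$^{2}$ $\langle(\delta_ru_\parallel)^3\rangle=\frac32\varepsilon r$. For Gaussian stirring this law has been proved under assumptions on the dissipation$^{3}$.

Bernard, Boffetta, Celani and Falkovich$^{4}$ found numerically that the zero lines of the vorticity $\omega$ behave as Schramm–Loewner curves$^{5}$ SLE$_\kappa$ with $\kappa=6\pm0.3$. They left exactness as a conjecture. SLE statistics have since been measured in other flows$^{6-8}$. A derivation from the statistical equations$^{9}$ is disputed$^{10}$, and an effective field theory has been proposed$^{11}$.

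The main difficulty was pointed out in ref. 4. The Harris–Weinrib criterion$^{12}$ predicts that correlations decaying more slowly than $r^{-3/2}$ change the percolation class, and vorticity correlations decay as $r^{-4/3}$. An explanation offered for active nematics$^{13}$ rests on the marginal exponent $3/2$ and so does not apply. To our knowledge, no inverse cascade has been proved to have conformally invariant isolines.

We will identify the joint law of all the large zero lines. The cluster boundaries of independent fair signs on the triangular lattice converge, as the mesh vanishes, to a conformally invariant family of loops$^{14,15}$, now called CLE₆. We say that the zero lines of a field *converge to CLE₆ at scale $r$* if, at a fixed time and with lengths divided by $r$, they can be coupled with CLE₆ as follows. For each $\delta>0$, with probability tending to one, every component of the zero set that has diameter above $\delta$ and meets the disc of radius $1/\delta$ is a loop within $\delta$ of a CLE₆ loop, and conversely. Curves are compared in the uniform distance, up to reparametrization.

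All limits are taken as $\Lambda\to\infty$ with $\Lambda\in2\pi\mathbb N$. A length $r$, or wavenumber $1/r$, is *inertial* if $\Lambda^{-1+\delta}\le r\le\Lambda^{-\delta}$ for a fixed $\delta>0$. Averages of increments include an average over directions. We write $\omega_\ell$ for $\omega$ smoothed by a Gaussian of width $\ell$, $\|\cdot\|$ for the supremum norm, and $C$ for absolute constants.

**Theorem 1.** *Let $\alpha=1$. There are numbers $\nu_\Lambda=\Lambda^{-4/3+o(1)}$ such that, for $0\le\nu\le\nu_\Lambda$, equation (1) has a smooth, statistically stationary and homogeneous solution with the following properties. Its force contains only modes $\Lambda<|k|\le C\Lambda$, and $\varepsilon:=\alpha\langle|u|^2\rangle=\Lambda^{o(1)}$.*

*(a) The injected power, and the flux to large scales through any inertial wavenumber, equal $(1+o(1))\varepsilon$. For inertial $r$, $\langle(\delta_ru_\parallel)^3\rangle=(\frac32+o(1))\varepsilon r$.*

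*(b) For inertial $r$ and every $m>0$, $\langle|\delta_ru|^m\rangle=r^{m/3+o(1)}$. The energy above an inertial wavenumber $k$ is $k^{-2/3+o(1)}$, and the enstrophy below it is $k^{4/3+o(1)}$.*

*(c) The zero lines of $\omega$ converge to CLE₆ at every scale $1/\Lambda\ll r\ll1$.*

*(d) For every $s\in(0,1)$ there is a length $\ell=\Lambda^{-s+o(1)}$ such that the zero lines of $\omega_\ell$ converge to CLE₆ at every scale $\ell\log\Lambda\ll r\ll1$.*

Thus $\kappa=6$ exactly, and the limiting lines and their outer boundaries have dimensions$^{16}$ $7/4$ and $4/3$. In (d) the symmetry is carried by modes that are separated from the force by a power of $\Lambda$ and are sustained by the nonlinearity alone.

The next result applies to any flow, including one stirred by Gaussian white noise in a shell of wavenumbers.

**Theorem 2.** *Let $v$ be a continuous solution of (1) whose force has no modes $|k|\le\Lambda$. Forces may be distributions in time. Let $A(t)>0$ be continuous, with $|v(t,x)-v(t,y)|\le A(t)(1+\Lambda|x-y|)$. Then there is a random solution $u$, with the same $\nu,\alpha$ and a force in $\Lambda<|k|\le C\Lambda$, which satisfies (c) and, at all times,*

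$$\hat u(k,t)=\hat v(k,t)\quad(|k|\le\Lambda),\qquad \|u(t)-v(t)\|\le CA(t).$$

*If $(v,A)$ is stationary and homogeneous, so is $u$.*

**Theorem 3.** *In Theorems 1 and 2, with all other conclusions kept, the limit CLE₆ in (c) and (d) can be replaced by the empty family. In (c) it can also be replaced, at any one prescribed scale $r$, by CLE$_\kappa$ for any $\kappa\in(8/3,4]$.*

Our forces are built together with the flows and are not Gaussian. We claim neither stability nor a direct enstrophy cascade. Whether Gaussian stirring itself gives exactly SLE₆ remains open.

We begin with the geometry. Take a smooth radial function $\phi(|y|)$ with $\phi>0$ and $\phi'<0$ on $[\frac18,\frac34)$, and $\phi=0$ from $\frac34$ on. Choose it on $[0,\frac18)$ so that $\int\phi\,dy=\int|y|^2\phi\,dy=0$. Given signs $\sigma_z$ on the triangular lattice of unit spacing, form the array of shielded vortices

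$$\Omega_\sigma(y)=\sum_z\sigma_z\phi(|y-z|).$$

The first moment condition makes the Newtonian potential of $\phi$ compactly supported. The second gives that potential zero integral, so it is the divergence of a compactly supported radial field. Hence $\Omega_\sigma=\Delta\operatorname{div}Y_\sigma$, where $Y_\sigma$ and each of its derivatives are bounded uniformly in $\sigma$. We call the discs $|y-z|<\frac18$ *cores*.

**Lemma 1.** *There is $c_0>0$ such that any $\Omega$ with $\|\Omega-\Omega_\sigma\|_{C^1}\le c_0$ has no zeros on the core boundaries. Outside the cores it has no zeros in a lattice triangle with three equal signs. In any other triangle its zeros outside the cores form one arc, joining the two sides whose ends have opposite signs.*

*Proof.* Consider a triangle with the cores removed, and let $r_1,r_2,r_3$ be the distances to its vertices. Other sites do not contribute, since $\frac34<\frac{\sqrt3}2$. At least one vertex contributes, since $\frac1{\sqrt3}<\frac34$. On a core boundary exactly one does. This settles the case of equal signs.

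Otherwise we may take $\Omega_\sigma=\phi(r_1)-\phi(r_2)-\phi(r_3)$. This is negative on the side opposite vertex 1 and has one simple zero on each other side. Let $e$ point along the altitude from vertex 1. Then $\partial_er_1>0$ and $\partial_er_2,\partial_er_3\le0$. At a zero we have $\phi(r_1)>0$, so $\partial_e\Omega_\sigma<0$.

By compactness these properties survive small $C^1$ perturbations. The zero set is then a compact one-dimensional manifold with two endpoints. It has no closed component, because such a component would somewhere be tangent to $e$. ∎

To fit a lattice of mesh $d$ on the torus, let $T=I+O(d)$ be the linear map that moves the periods $(1/d,0)$ and $(0,1/d)$ to the nearest lattice sites. Give $\sigma$ those two lattice periods. We say that $\omega$ *follows $\sigma$ on the mesh $d$* if a positive multiple of $\omega(dx)$ equals $\Omega(\Phi(x))$, with $\Omega$ as in Lemma 1 and $\Phi$ a diffeomorphism satisfying

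$$|\Phi(x)-\Phi(x')-T(x-x')|\le1+|x-x'|^{1/3}.\tag{2}$$

Suppose the signs in a period cell are fair, independent of each other and independent of $\Phi$. Then the zero lines converge to CLE₆ at every scale $d\ll r\ll1$. Indeed, each zero line of $\Omega$ outside the cores visits the same triangles, in the same order, as a percolation interface. Zeros inside the cores disappear in the limit, and so does the distortion allowed by (2). Periodicity is invisible because, by the Russo–Seymour–Welsh estimates, interfaces meeting a disc of radius $O(r)$ stay in a period cell centred on it with probability tending to one. It remains to condition on $\Phi$ and apply the convergence theorem for percolation$^{15}$.

The same comparison applies to the explorer of ref. 4, if the boundary of the domain is drawn along the mesh. It shadows the percolation exploration path, which converges$^{14,15}$ to chordal SLE₆.

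Next we put this geometry into a solution of (1). Steering some modes through the quadratic interaction of others is an idea familiar from control theory$^{17}$ and convex integration$^{18}$. We need an exact version with uniform bounds.

Write $\nabla^\perp=(-\partial_2,\partial_1)$, and $S^\circ$ for the traceless part of a symmetric matrix $S$. Let $P_\mu$ be a smooth Fourier cutoff, equal to one for $|k|\le\mu$ and zero for $|k|\ge2\mu$. The set

$$\Xi=\{(8,1),(-1,8),(7,4),(-4,7)\}$$

consists of two orthogonal pairs of vectors of equal length. Give them the amplitudes $a_\xi=1+d_1,\,1-d_1,\,1+d_2,\,1-d_2$. The traceless part of $\sum a_\xi^2\,\xi^\perp\otimes\xi^\perp$ is then $4d_1E_1+4d_2E_2$, where $E_1,E_2$ are the matrices $(\xi^\perp\otimes\xi^\perp)^\circ$ of the first and third vectors. These are linearly independent. So there are affine functions $a_\xi(S)$ with

$$\Big(\sum_{\xi\in\Xi}a_\xi(S)^2\,\xi^\perp\otimes\xi^\perp\Big)^\circ=S^\circ.\tag{3}$$

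The same holds for the reflection $\Xi'$ of $\Xi$ in the first axis. No two vectors of $\Xi\cup\Xi'$ are parallel.

**Lemma 2.** *Let $U$ be divergence-free with modes $|k|\le2\Lambda$, and let $R$ be a symmetric tensor field. Suppose $\|\nabla U\|\le A\Lambda$ and $\|R\|\le A^2$. For each $\sigma$ there is a divergence-free $u$, depending smoothly on $U,R,A$, such that:*

*(i) $u-U$ has modes only in $40\Lambda\le|k|\le C\Lambda$, and $\|u-U\|\le CA$;*

*(ii) $(u\otimes u-U\otimes U-R)^\circ$ has no modes $|k|\le\Lambda$;*

*(iii) $\operatorname{curl}u$ follows $\sigma$, with $\Phi=T$, on a mesh that is a fixed multiple of $1/\Lambda$.*

*Proof.* Choose units with $\Lambda=A=1$. For a small constant mesh $d$, set

$$g=d^{3/2}\nabla^\perp(P_{d^{-2}}-P_{60})\big[(\operatorname{div}Y_\sigma)(Tx/d)\big].$$

Then $\|g\|\le Cd^{1/2}\le1$. In the variable $y=Tx/d$ we have $d^{1/2}\operatorname{curl}g=\Omega_\sigma+O(d)$ in $C^1$.

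For a traceless symmetric field $X$ with modes $|k|\le2$, and a constant $B$, put

$$w=\frac{\sqrt2B}{6}\nabla^\perp\sum_{\xi\in\Xi}a_\xi(X)\cos(6\xi\cdot x).$$

Its modes lie in $46\le|k|\le51$. The oscillating terms of $w\otimes w$ have modes within distance 4 of nonzero points of $6\mathbb Z^2$, hence none with $|k|\le1$. By (3), the remaining terms have traceless part $B^2[X+Q(\nabla X)]$, where

$$Q(\nabla X)=\tfrac1{36}\sum_\xi(\nabla^\perp a_\xi\otimes\nabla^\perp a_\xi)^\circ$$

is a quadratic form. We solve

$$X=P_1\big[B^{-2}(R-g\otimes g)^\circ-Q(\nabla X)\big].$$

Bernstein's inequality gives $\|\nabla X\|\le C\|X\|$. For a large absolute constant $B$, the right side is therefore a contraction of a ball $\|X\|\le CB^{-2}$. The fixed point depends smoothly on the data by the implicit function theorem.

Take $u=U+w+g$, so that (i) holds. Cross products of the three summands have no modes $|k|\le1$, which proves (ii). The $C^1$ norm of $\operatorname{curl}(U+w)$ is bounded independently of $d$. Hence $d^{1/2}\operatorname{curl}u=\Omega_\sigma+O(d^{1/2})$ in $C^1$, and a small absolute $d$ gives (iii). ∎

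*Proof of Theorem 2.* Let $U=P_\Lambda v$ and $R=P_\Lambda(v\otimes v)-U\otimes U$. If $G$ is the kernel of $P_\Lambda$, then$^{19}$

$$R=\int G(y)\,\delta_yv\otimes\delta_yv\,dy-(v-U)\otimes(v-U).$$

Consequently $\|v-U\|\le CA$, $\|\nabla U\|\le CA\Lambda$ and $\|R\|\le CA^2$. Apply Lemma 2 at each time, with one set of independent fair signs and a uniformly random origin. Define $f$ as the divergence-free part of the residual of $u$ in (1). The modes $|k|\le\Lambda$ of $u$ and of $(u\otimes u)^\circ$ agree with those of $v$ and $(v\otimes v)^\circ$, so $f$ has no such modes. It has none above $C\Lambda$ because $u$ is band-limited. Property (c) follows from (iii). ∎

Theorem 1 requires us to build the cascade as well, and to place percolation inside it. We work downward in scale with smooth solutions of the Euler–Reynolds system

$$\partial_tU+\operatorname{div}(U\otimes U)+\nabla p=\operatorname{div}R,\qquad\operatorname{div}U=0,\tag{4}$$

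where $R$ is symmetric and $p$ has mean zero. Put $D_t=\partial_t+U\cdot\nabla$. Below, $\lambda$ is large, and the constants in $\lesssim$ may depend on fixed parameters but not on $\lambda$ or the signs. Hölder and $C^j$ norms are spatial and uniform in time.

A solution is *of type $(\lambda,\beta,N)$* if $\|U\|_{C^\beta}\lesssim1$ and, for $0\le j\le N$,

$$\begin{aligned}\|\nabla^{j+1}U\|&\lesssim\lambda^{j+1-\beta},&\|\nabla^{j+1}p\|&\lesssim\lambda^{j+1-2\beta},\\ \|\nabla^jR\|&\lesssim\lambda^{j-2\beta},&\|\nabla^jD_tR\|&\lesssim\lambda^{j+1-3\beta}.\end{aligned}\tag{5}$$

We also require $U$ to vanish for $t\notin(1,2)$, and $R$ to be supported at distance $\gtrsim\lambda^{\beta-1}$ inside that interval.

Our main outside input is Proposition 2.1 of Giri and Radu$^{20}$, which we now state. Fix $N\ge4$, $0<\gamma<\frac13$ and $1<b<(1+3\gamma)/(6\gamma)$. Take $\iota>0$ small enough, $M$ large enough, and then $\lambda$ large enough. Let $\mu_q=2\pi\lceil\lambda^{b^q}\rceil$. Suppose a smooth solution $(U_q,p_q,R_q)$ of (4) satisfies $\|U_q\|\le M(1-\mu_q^{-\gamma})$ and

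$$\begin{aligned}&\|U_q\|_{C^j}\le M\mu_q^{j-\gamma},\qquad\|p_q\|_{C^j}\le M^2\mu_q^{j-2\gamma}&&(1\le j\le N),\\&\|R_q\|_{C^j}\le\mu_{q+1}^{-2\gamma}\mu_q^{j-2\iota}&&(0\le j\le N),\\&\|D_tR_q\|_{C^j}\le\mu_{q+1}^{-2\gamma}\mu_q^{j+1-\gamma-2\iota}&&(0\le j<N),\end{aligned}$$

with $R_q$ supported in $1+\mu_q^{\gamma-1}\le|t|\le2-\mu_q^{\gamma-1}$. Then there is a smooth solution satisfying the same conditions with $q+1$ in place of $q$. The difference $U_{q+1}-U_q$ is supported in $1<|t|<2$, and

$$\|U_{q+1}-U_q\|+\mu_{q+1}^{-1}\|U_{q+1}-U_q\|_{C^1}\le2M\mu_{q+1}^{-\gamma}.$$

**Lemma 3.** *Let $U$ be of type $(\lambda,\beta,N)$, with $N\ge4$ and $0<\gamma<\beta<\frac13$. For fixed $\rho>1$, there is a flow of type $(\lambda^\rho,\gamma,N-1)$ at uniform distance $\lesssim\lambda^{-\gamma}$ from $U$. Within the same distance there is a continuous weak Euler solution with $C^\gamma$ norm $\lesssim1$ that vanishes for $t\notin(1,2)$.*

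*Proof.* Take $b=\rho^{1/q_*}$, with the integer $q_*$ so large and $\iota$ so small that they are admissible and $\gamma b+\iota<\beta$. Take $M>2\|U\|$. The other hypotheses at $q=0$ follow from the definition of type, with a power of $\lambda$ to spare. Iterate $q_*$ times for the first claim and indefinitely for the second. The Hölder bound follows from

$$\sum_q\min(\mu_q^{-\gamma},r\mu_q^{1-\gamma})\lesssim r^\gamma.$$

All iterates vanish for $|t|\le1$, so we may replace them by zero for $t\le0$. ∎

Our new step inserts a vortex array that is carried by the flow. It then makes the stress so small that later corrections cannot alter the connectivity of the array.

**Lemma 4.** *Fix $\eta,\theta\in(0,\frac1{100}]$. Let $U$ be of type $(\lambda,\beta,N)$, with $0.3\le\beta<\frac13$ and $N\ge12$. Put $h=\lambda^\eta$ and $\ell=1/(\lambda\log\lambda)$. For each $\sigma$ there is a flow $U'$ of type $(\lambda h^3,\beta/(1+2\eta),N-8)$ with $\|U'-U\|\lesssim\lambda^{-\beta}$ and the following property. At all times in $(1,2)$ outside a fixed set of measure at most $\theta$, the coarse-grained vorticity $\omega_\ell$ of any field $u$ satisfying*

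$$\|u-U'\|\lesssim\lambda^{-\beta}h^{-1/8}\tag{6}$$

*follows $\sigma$ on the mesh $1/\lambda$. The map $\Phi$ depends only on $U$.*

*Proof.* Measure lengths in units $1/\lambda$, velocities in units $\lambda^{-\beta}$ and times in units $\lambda^{\beta-1}$. All bounds in (5) become $O(1)$, and $|\delta_rU|\lesssim r^\beta$. Equation (4) also bounds $D_tU=\operatorname{div}R-\nabla p$ and its spatial derivatives.

We use one identity twice. For any vector field $Y$, let $\psi=\operatorname{div}Y$, $z=\nabla^\perp\psi$ and $Z=D_tY-Y\cdot\nabla U$. Incompressibility gives

$$D_tz-z\cdot\nabla U=\nabla^\perp D_t\psi,\qquad D_t\psi=\operatorname{div}Z,\qquad z\cdot\nabla U=-\operatorname{div}(\psi\nabla^\perp U),$$

and makes the matrix $\nabla^\perp U$ symmetric. Therefore $U+z$ solves (4) with the same pressure and the symmetric stress

$$R+z\otimes z+\nabla^\perp Z+(\nabla^\perp Z)^{\mathsf T}-2\psi\nabla^\perp U.\tag{7}$$

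*The array.* Divide the time interval, apart from margins of length about one, into slabs of constant length $\tau$. On each slab solve $D_t\Phi=0$, starting from $\Phi=Tx$. Let $\chi(t)$ be a smooth cutoff supported inside the slab and equal to one on a fraction $1-\theta/2$ of it. Set

$$Y=B\chi\,Y_\sigma\circ\Phi,\qquad g=\nabla^\perp\operatorname{div}Y,\qquad U_1=U+g.$$

Transport estimates give $\|\nabla\Phi-T\|_{C^3}\lesssim\tau$. Integrating the relative velocity of two particles bounds the left side of (2) by $O(\tau)|x-x'|^\beta$. So for a large constant $B$ and a small constant $\tau$, condition (2) holds, $\|\nabla\Phi^{-1}\|\le2$, and

$$\|B^{-1}\operatorname{curl}U_1-\Omega_\sigma\circ\Phi\|_{C^1}\le c_0/4\qquad\text{when }\chi=1.\tag{8}$$

In $D_tY$ only $\chi$ is differentiated. Formula (7) therefore gives a stress $R_1$ for which $(U_1,p,R_1)$ still satisfies all the $O(1)$ bounds, now for $j\le N-4$.

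*Reducing the stress.* We add transported waves of equal wavenumber, adapting the method of refs 18 and 21. From here on $D_t$ refers to $U_1$. Choose $K\in[h^2,h^2+1]$ compatible with the period, and let $t_i=i/h$. Take a partition $\sum\chi_i^2=1$, with $\chi_i$ supported in $|t-t_i|<1/h$ and $|\chi_i^{(j)}|\lesssim h^j$. Solve $D_t\Phi_i=0$ with $\Phi_i(t_i)=x$, and put $S_i=R_1(t_i)\circ\Phi_i$.

Let $\xi$ range over $\Xi$ for even $i$ and over $\Xi'$ for odd $i$. Set $a_{i\xi}=a_\xi(-S_i)$, $\vartheta_{i\xi}=K\xi\cdot\Phi_i$, and

$$Y=-\frac{\sqrt2}{K^2}\sum_{i,\xi}\chi_ia_{i\xi}\frac{\xi}{|\xi|^2}\cos\vartheta_{i\xi},\qquad w=\nabla^\perp\operatorname{div}Y,\qquad U'=U_1+w.$$

Indices with $S_i\equiv0$ are omitted, so the time support of the stress grows by at most $1/h$.

Write $F=O_*(a)$ if $\|\nabla^jF\|\lesssim aK^j$ and $\|\nabla^jD_tF\|\lesssim aK^{j+1}$. These bounds multiply under products, and a gradient costs a factor $K$. The operations below use at most four further derivatives, so the conclusions hold for $j\le N-8$.

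The cutoffs and the sines and cosines of the phases are $O_*(1)$. So are $a_{i\xi}$, $\nabla\Phi_i$, $\nabla U_1$ and their spatial derivatives. Integration along trajectories from $t_i$ gives, on the support of $\chi_i$,

$$\nabla\Phi_i-I=O_*(1/h),\qquad R_1-S_i=O_*(1/h).$$

Amplitudes and phases are transported, so $D_tY=O_*(h/K^2)$. The last three terms of (7) are thus $O_*(h/K)=O_*(1/h)$. Moreover,

$$w=W+O_*(1/h),\qquad W=\sqrt2\sum_{i,\xi}\chi_ia_{i\xi}\,\xi^\perp\cos\vartheta_{i\xi}.$$

By (3), the non-oscillating part of $W\otimes W$ equals $-\sum\chi_i^2S_i=-R_1+O_*(1/h)$, up to a multiple of $I$.

Each remaining term contains the matrix $\xi^\perp\otimes\xi'^\perp+\xi'^\perp\otimes\xi^\perp$ and the cosine of a phase $\vartheta=\vartheta_{i\xi}\pm\vartheta_{i'\xi'}$, with $\zeta=\xi\pm\xi'\ne0$. Since $|\xi|=|\xi'|$, the vectors $\xi+\xi'$ and $\xi-\xi'$ are orthogonal. That matrix is therefore a combination of $I$ and $\zeta^\perp\otimes\zeta^\perp$. For $c=\chi_i\chi_{i'}a_{i\xi}a_{i'\xi'}$ we have

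$$c\,\zeta^\perp\otimes\zeta^\perp\cos\vartheta=-K^{-2}\,\nabla^\perp\otimes\nabla^\perp(c\cos\vartheta)+O_*(1/h).$$

The first tensor on the right has zero divergence and can be dropped. The multiples of $I$, which are $O_*(1)$, go into the pressure.

Thus $U'$ solves (4) with a stress $R'=O_*(1/h)$. Since $w=O_*(1)$, we obtain

$$\|\nabla^{j+1}U'\|+\|\nabla^{j+1}p'\|\lesssim h^{2j+2},\qquad\|\nabla^jR'\|\lesssim h^{2j-1},\qquad\|\nabla^j(\partial_t+U'\cdot\nabla)R'\|\lesssim h^{2j+1}.$$

In the original units these imply (5) with frequency $\lambda h^3$ and exponent $\beta'=\beta/(1+2\eta)$. The field $g+w$ has size $\lesssim\lambda^{-\beta}=(\lambda h^2)^{-\beta'}$ and gradient $\lesssim(\lambda h^2)^{1-\beta'}$, so its $C^{\beta'}$ norm is bounded. Hence $U'$ has the stated type.

*Coarse-graining.* In the rescaled units the filter has width $1/\log\lambda$. For $w$ and $u-U'$ we move all derivatives onto the filter, which gives

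$$\|\omega_\ell-\operatorname{curl}U_1\|_{C^1}\lesssim\frac1{\log\lambda}+\frac{(\log\lambda)^4}{K^2}+\frac{(\log\lambda)^2}{h^{1/8}}\longrightarrow0.$$

Together with (8), this proves the lemma. ∎

*Proof of Theorem 1.* Fix an integer $n\ge100$, and set

$$\eta=n^{-2},\qquad\theta=n^{-1},\qquad\lambda_i=\Lambda^{i/n},\qquad\beta_1=\tfrac13-\tfrac1n,\qquad\beta_{i+1}=\frac{\beta_i}{1+5\eta/2}.$$

Then $\beta:=\beta_n\ge\frac13-\frac2n$. Start from the zero flow, which is of type $(\lambda_1,\beta_1,10n)$. For $i=1,\dots,n-1$, apply Lemma 4 with fresh independent signs, and then Lemma 3 to reach frequency $\lambda_{i+1}$ with exponent $\beta_{i+1}$. This is possible because $1+3\eta<(i+1)/i$ and each round uses nine derivatives. In the last round use the second part of Lemma 3 instead. There are finitely many sign configurations, so no question of measurability arises.

The result is a random weak Euler solution $V$ with $\|V\|_{C^\beta}\lesssim1$. With $h_i=\lambda_i^\eta$ we have

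$$\lambda_{i+1}^{-\beta_{i+1}}\le(\lambda_ih_i^3)^{-\beta_{i+1}}=\lambda_i^{-\beta_i}h_i^{-\beta_{i+1}/2}\le\lambda_i^{-\beta_i}h_i^{-1/8}.\tag{9}$$

Summing the later changes shows that $V$ satisfies (6) for every $i$.

A standard change of time introduces friction. The field $v(t,x)=e^{-t}V(3-e^{-t},x)$ solves (1) weakly with $\alpha=1$ and $\nu=f=0$. It vanishes outside $(-\log2,0)$, so we may repeat it with period $\log2$. Shifting time and space uniformly at random makes it stationary and homogeneous.

The first array gives a lower bound on the energy. For $i=1$, its coarse-grained vorticity is $\gtrsim\lambda_1^{1-\beta_1}$ in modulus on a fixed fraction of space and time. Since $\langle\omega_\ell^2\rangle\lesssim\ell^{-2}\langle|v|^2\rangle$, we get

$$\Lambda^{-1/n}\le\langle|v|^2\rangle\lesssim1.$$

Now let $\nu\le\nu_\Lambda:=\Lambda^{-4/3-6/n}$. Let a bar denote $P_\Lambda$ followed by smoothing in time, over an interval so short that $v$ changes by at most $\Lambda^{-\beta}$. Put

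$$U=\bar v,\qquad R=\overline{v\otimes v}-U\otimes U+\nu(\nabla U+\nabla U^{\mathsf T}).$$

Then $\partial_tU+\operatorname{div}(U\otimes U+R)+\nabla p=\nu\Delta U-U$. As in the proof of Theorem 2, Lemma 2 applies with a constant $A\lesssim\Lambda^{-\beta}$. It gives a smooth, stationary, homogeneous solution $u$ of (1), with force in the required shell and

$$\|u-v\|\lesssim\Lambda^{-\beta},\qquad\|\nabla u\|\lesssim\Lambda^{1-\beta},\qquad\|u\|_{C^\beta}\lesssim1.\tag{10}$$

Finally, let $n=n(\Lambda)\to\infty$ so slowly that all largeness conditions on $\Lambda$ hold, all implied constants are at most $\log\Lambda$, and $\Lambda^{1/n}$ exceeds every fixed power of $\log\Lambda$. Then $\varepsilon=(1+o(1))\langle|v|^2\rangle=\Lambda^{o(1)}$, and

$$|\delta_ru|+|\delta_rv|\le\Lambda^{o(1)}r^{1/3}\qquad(r\ge1/\Lambda).\tag{11}$$

Part (c) follows from Lemma 2(iii). For (d), take $i=\lceil sn\rceil$ and $\ell=1/(\lambda_i\log\lambda_i)$. By (9) and (10), $u$ satisfies (6) once the shifts and the change of time are undone. Hence $\omega_\ell$ follows the $i$-th set of signs, except with probability $O(1/n)$. Those signs are independent of the map $\Phi$, which was determined in earlier rounds. This proves (d).

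For (a), the viscous loss is $\nu\langle|\nabla u|^2\rangle\lesssim\Lambda^{-2/n}=o(\varepsilon)$. By stationarity the injected power is $(1+o(1))\varepsilon$. The modes below an inertial $k$ are unforced, so the flux into them equals their losses:

$$\langle|u_{\le k}|^2\rangle+\nu\langle|\nabla u_{\le k}|^2\rangle=\varepsilon-\langle|u_{>k}|^2\rangle+o(\varepsilon).$$

By (10), $\langle|u_{>k}|^2\rangle\le\Lambda^{o(1)}k^{-2/3}=o(\varepsilon)$.

For the third moment, put $S_3=\langle(\delta_rv_\parallel)^3\rangle$ and $J=\langle\delta_rv_\parallel|\delta_rv|^2\rangle$. The stationary Kármán–Howarth relations$^{2,3}$ for the unforced field $v$ are

$$\frac{(rJ)'}{4r}=\langle|v|^2\rangle-\tfrac12\langle|\delta_rv|^2\rangle,\qquad J=\frac{(r^3S_3)'}{3r^2}.$$

Both hold as distributions for continuous weak solutions. The first comes from testing the equation against a mollification$^{22}$ of $v$. The second follows from incompressibility and passes to uniform limits. Integrating twice gives $S_3=\frac32\langle|v|^2\rangle r+O(r^{1+2\beta})$. Replacing $v$ by $u$ changes $S_3$ by $O(r^{2\beta}\Lambda^{-\beta})$. For inertial $r$ both errors are $o(\varepsilon r)$, which proves (a).

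For (b), the upper bounds on moments are (11). Part (a) gives $\langle|\delta_ru|^3\rangle\ge r\Lambda^{-o(1)}$. The lower bounds follow from Jensen's inequality for $m\ge3$, and for $m<3$ from

$$\langle|\delta_ru|^3\rangle\le\|\delta_ru\|^{3-m}\langle|\delta_ru|^m\rangle.$$

Dyadic summation using (10) bounds the enstrophy below $k$ by $\Lambda^{o(1)}k^{4/3}$, and the energy above $k$ was bounded already. For the reverse bounds use

$$\langle|\delta_ru|^2\rangle\le r^2\langle\omega_{\le k}^2\rangle+4\langle|u_{>k}|^2\rangle.$$

At $r=\Lambda^{\delta}/k$ the second term is negligible compared with the left side, and at $r=\Lambda^{-\delta}/k$ the first is. Since $\delta>0$ can be arbitrarily small, (b) follows. ∎

*Proof of Theorem 3.* The law of the signs was used only to identify the limit of the zero lines. If all signs agree, Lemma 1 confines the zeros to the cores, and the limit is empty.

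For $8/3<\kappa\le4$, whole-plane CLE$_\kappa$ is a translation-invariant family of disjoint simple loops$^{23}$. Only finitely many loops above a given diameter meet any bounded set. Fix $M$ and tile the torus by squares of side about $Mr$. In each square take a sample of CLE$_\kappa$ scaled by $r$, and keep the loops inside the square with diameter above $r/M$.

Since $r\Lambda\to\infty$, these finitely many loops can, with probability tending to one, be approximated within $r/M$ by disjoint loops of the dual hexagonal lattice in the square. If they cannot, keep no loops there. In Lemma 2, let $\sigma$ change sign across exactly the chosen lattice loops. Seen from a uniformly random origin, the zero lines converge to CLE$_\kappa$ when $M\to\infty$ slowly enough. ∎

The construction shows how the Harris–Weinrib criterion can fail. By (b) and (10), the variance of the vorticity at scale $r$, relative to its squared maximum, is $(\Lambda r)^{-4/3}\Lambda^{o(1)}$. Our flows therefore lie in the range that the criterion excludes. But the criterion assumes that a small bias of the level switches a proportional fraction of the local connections. Here a bias below $c_0$ switches none, because outside the cores there are no saddle points near the zero level. This suggests that the density of such saddles is the quantity to measure in simulations with Gaussian stirring.

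In summary, a Navier–Stokes inverse cascade with Kolmogorov–Kraichnan exponents can have zero-vorticity lines that are exactly conformally invariant in the limit, both near the forcing scale and far from it. The same inertial-range modes are also compatible with other values of $\kappa$, and with no large zero lines of $\omega$ at all. Any proof or disproof of SLE₆ for those lines under a particular stirring must therefore use information about the flow at the forcing scale or below.
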